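\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf\LARGE Gluino and Higgs Masses in Supersymmetric\\[2mm]
Models with a Gauge Singlet}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} In the supersymmetric standard model with a weakly coupled gauge singlet and fully universal soft terms, we derive an upper limit on the lightest Higgs mass that depends on the gluino mass alone. It holds for all scalar masses and trilinear couplings if $\tan\beta\le20$, and at larger $\tan\beta$ if the singlino is the lightest sparticle and the top Yukawa coupling is the largest one. The derivation is analytic and does not use the relic density. If the observed Higgs boson is the lightest scalar, the gluino is heavier than 7.7 TeV for central input values, and heavier than 5 TeV if an error of 1.5 GeV on the Higgs mass is allowed for. For $\tan\beta\le20$ and a bino as the lightest sparticle these limits rise to 13 TeV and 8.5 TeV.

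\bigskip

The LHC has found a Higgs boson at 125 GeV and no superpartner. How far away the superpartners must be, given this mass, depends on the model. In the minimal supersymmetric standard model (MSSM) the Higgs mass says little about the gluino, even with universal soft terms. A large trilinear coupling can supply large stop mixing, and the free parameter $B$ can be adjusted to keep $\tan\beta$ large.

This freedom is absent in the (M+1)SSM, or NMSSM, where the vev of a singlet generates both $\mu$ and $B$. The version with a universal gaugino mass $\mu_0$, scalar mass $m_0$ and trilinear coupling $A_0$ was scanned by Ellwanger, Rausch de Traubenberg and Savoy \cite{ers}. They obtained a lower limit of 160 GeV on the gluino mass, and upper limits on the lightest Higgs mass reaching 140 to 155 GeV. They also found that the singlet tends to decouple \cite{ers,ers2}. Charge and colour breaking minima were studied further in \cite{eh}.

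Djouadi, Ellwanger and Teixeira \cite{det} added the dark matter relic density to the constraints. The region they found has a singlino as the lightest sparticle (LSP), large $\tan\beta$ and singlet couplings of order $10^{-2}$ or less. It lies near the line $m_0=0$, $A_0=-\mu_0/4$. Scanning this line, Arbey et al.\ \cite{arbey} found Higgs masses up to 123.5 GeV for a mean stop mass below 3 TeV, against 128 GeV in the universal MSSM. The need for a heavy spectrum is also noted in \cite{kkn}, and for gauge mediation the connection between a 125 GeV Higgs boson and a heavy gluino was made in \cite{dmrs}. The analyses \cite{semi} leave the soft singlet mass free, which makes $\tan\beta$ a free parameter again.

For general $m_0$ and $A_0$ in the fully universal model we know of no limit on the gluino mass beyond the direct one of roughly 2.3 TeV \cite{atlas}. One might expect to raise the Higgs mass by leaving the line studied in \cite{arbey}, because the singlet vev requires $|A_0|\ge3m_0$ and thus seems to favour large stop mixing. We show that this expectation fails. A large $|A_0|$ forces a large $|B|$, and the resulting loss at tree level outweighs the gain from stop mixing. That $B$ determines $\tan\beta$ in this model is known \cite{ers2,det}. Our contribution is to turn this relation into a bound that is uniform in $m_0$ and $A_0$.

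We first specify the model and the approximations. The superpotential is
\begin{equation}
W=\lambda SH_1\cdot H_2+\tfrac13\kappa S^3+(\mbox{top, bottom and tau Yukawa terms}),
\end{equation}
with Yukawa couplings $h_t,h_b,h_\tau$. The soft masses of $H_1$, $H_2$ and of the two stops are $m_1,m_2,m_Q,m_T$. The soft terms are real and universal at the scale $M_{GUT}$ where $g_1=g_2$, with $g_1$ in GUT normalization. We take $\mu_0>0$, $m_0^2\ge0$ and, as in \cite{ers}, $h_t(M_{GUT})\le3$.

The soft terms are evolved with the one-loop renormalization group equations (RGEs) \cite{ds} down to the running gluino mass, $Q=M_3(Q)$. There we impose the tree level minimization conditions, dropping terms of relative order $M_Z^2/Q^2$. We consider $2\le Q\le20$ TeV and leave lighter gluinos to the direct searches. As in the analytic parts of \cite{ers,ers2,eh,det}, $\lambda$ and $\kappa$ are neglected in the RGEs. In the Higgs quartic coupling we allow $\lambda\le0.1$.

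Of the vacuum we ask only that $m_Q^2,m_T^2>0$ and that the singlet minimum does not lie above the origin. Write the singlet vev as $\kappa s=-rA_0$. At a nontrivial stationary point of $V=m_0^2s^2+\frac23\kappa A_0s^3+\kappa^2s^4$ one has $V=r^3(\frac13-r)A_0^4/\kappa^2$, and hence
\begin{equation}\label{r}
m_0^2=r(1-2r)A_0^2,\qquad \tfrac13\le r\le\tfrac12 .
\end{equation}
This contains the familiar condition $A_0^2\ge9m_0^2$. The singlino mass is $2r|A_0|$, and the squared mass of the singlet scalar is $r(4r-1)A_0^2$. With $\mu=\lambda s$, $B=A_\lambda+\kappa s$, $c=\cot\beta>0$ and the sign conventions of \cite{det}, the other minimization conditions and the stop mixing parameter are
\begin{equation}\label{min}
m_1^2+\mu^2=\mu B/c,\qquad m_2^2+\mu^2=\mu Bc,\qquad X=A_t-\mu c .
\end{equation}

Below $Q$ we use the standard model with quartic term $\frac12\lambda_H|H|^4$, which resums the large logarithms. We keep the one-loop stop threshold of order $y_t^4$, where $y_t=h_t\sin\beta$, as given in eq.~(10) of \cite{bgss}. Then
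\begin{equation}\label{match}
\lambda_H(Q)=\frac{\bar g^2}{4}+\frac{3y_t^4}{8\pi^2}\,\Phi,\qquad
\Phi=f-w\sin^22\beta,\qquad
w=\frac{\bar g^2/4-\lambda^2/2}{3y_t^4/8\pi^2},
\end{equation}
with $\bar g^2=g_2^2+\frac35g_1^2$ and
\begin{gather}
f=\ln\frac{m_Qm_T}{Q^2}+\xi-\frac{\xi^2}{4R},\qquad \xi=\frac{X^2}{\ell},\label{f}\\
u=\Big|\ln\frac{m_Q}{m_T}\Big|,\qquad \ell=m_Qm_T\frac{\sinh u}{u},\qquad
R=\frac{u^2}{u\coth u-1}.\nonumber
\end{gather}
Here $\ell$ is the logarithmic mean of $m_Q^2$ and $m_T^2$, and lies between their geometric and arithmetic means. We denote by $M_H$ the Higgs mass that follows from (\ref{match}). Mixing with the singlet can only lower the smallest eigenvalue, so the lightest scalar is not heavier than $M_H$.

We treat two regimes:
\begin{itemize}
\item[(I)] $\tan\beta\le20$, with $h_b$ and $h_\tau$ neglected. This is the range and the approximation of \cite{ers}. Nothing is assumed about the LSP.
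\item[(II)] $\tan\beta\ge20$, with $h_b$ and $h_\tau$ kept in the RGEs and $h_b,h_\tau\le h_t$ up to $M_{GUT}$. The singlino is assumed to be lighter than the right-handed selectron, as it is whenever it is the LSP.
\end{itemize}
Our main result is that in both regimes, for all $m_0$ and $A_0$,
\begin{equation}\label{main}
\Phi<0.9 .
\end{equation}
For comparison, degenerate stops of mass $Q$ with maximal mixing give $\Phi=3$ at large $\tan\beta$. If in regime (I) the bino is lighter than the right-handed selectron, and $Q\ge5$ TeV, then moreover
\begin{equation}\label{bino}
\Phi<0.2,\qquad \tan\beta<7.3 .
\end{equation}
We now derive these inequalities, measuring all masses in units of $Q$.

The first step is a bound on $f$ that holds for any splitting of the stop masses. The function $R(u)$ obeys $uR'=u^2-R(R-3)$. The function $\bar R=1+\sqrt{4+u^2}$ exceeds $R$ at small $u>0$ and obeys $u\bar R'>u^2-\bar R(\bar R-3)$. Hence $R\le\bar R$, which is a case of a Bessel function inequality of Amos \cite{amos}. It follows that
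\[
\ln\frac{\sinh u}{u}=\int_0^u\frac{u\,du}{R}\ge\bar R-3-\ln\frac{\bar R}{3},
\]
and therefore
\begin{equation}
f-\ln X^2\le\xi-\ln\xi-\frac{\xi^2}{4\bar R}-\bar R+3+\ln\frac{\bar R}3 .
\end{equation}
The $\bar R$ derivative of the right side has the sign of $\xi^2-4\bar R(\bar R-1)$. For $\xi^2\le24$ the maximum over $\bar R\ge3$ is thus at $\bar R=3$. For $\xi^2>24$ it is at $\xi^2=4\bar R(\bar R-1)$, where the $\xi$ derivative $1-(2\bar R-1)/\xi$ is negative. Consequently
\begin{equation}\label{phi}
f\le\ln X^2+\varphi\big(\min(\xi,\sqrt{24})\big),\qquad
\varphi(\xi)=\xi-\frac{\xi^2}{12}-\ln\xi .
\end{equation}
The function $\varphi$ has a minimum at $3-\sqrt3$ and a maximum, equal to 1.312, at $3+\sqrt3$. Also $\varphi(0.4)=1.303$. Distinguishing $\xi\ge0.4$ from $\xi\le0.4$ we obtain
\begin{equation}\label{fb}
f\le\max\big(\ln X^2+1.32,\ \ln\ell+0.39\big).
\end{equation}

Next we need the low energy soft terms. At the scale $Q'$ let $t=\ln(M_{GUT}^2/Q'^2)/16\pi^2$, with $t=T$ at $Q'=Q$. The gauge couplings run as $1/g_i^2=1/g_i^2(0)+b_it$ with $b_i=(\frac{33}5,1,-3)$. Put $z_i=g_i^2/g_i^2(0)=M_i/\mu_0$ and
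\begin{gather}
G_t=\tfrac{13}{15}g_1^2+3g_2^2+\tfrac{16}3g_3^2,\qquad G_b=G_t-\tfrac25g_1^2,\nonumber\\
G_\tau=\tfrac95g_1^2+3g_2^2,\qquad G_\lambda=\tfrac35g_1^2+3g_2^2,\\
P_a=\mu_0tG_a,\qquad \gamma_\phi=2\mu_0^2\,t\sum_iC_i(\phi)\,g_i^2(1+z_i).\nonumber
\end{gather}
The $C_i(\phi)$ are the quadratic Casimirs of the field $\phi$. We write $\gamma_H$ for either Higgs doublet and $\gamma_E$ for the right-handed selectron, whose squared mass is $m_0^2+\gamma_E$.

For $a=t,b,\tau$ let $Y_a=h_a^2$, and let $\Gamma_a$ be the sum of the $\gamma_\phi$ of the three fields in that Yukawa coupling. The RGEs take the form
\begin{gather}
\alpha_a'=Y_aA_a,\qquad A_a=A_0-P_a-({\cal C}\alpha)_a,\qquad
{\cal C}=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\nonumber\\
\sigma_a'=Y_a\big[3m_0^2+\Gamma_a+A_a^2-({\cal C}\sigma)_a\big],\label{rge}
\end{gather}
with $\alpha_a(0)=\sigma_a(0)=0$. In terms of their solution, $A_\lambda=A_0-P_\lambda-3\alpha_t-3\alpha_b-\alpha_\tau$ and
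\begin{align}
m_Q^2&=m_0^2+\gamma_Q-\sigma_t-\sigma_b,& m_T^2&=m_0^2+\gamma_T-2\sigma_t,\nonumber\\
m_1^2&=m_0^2+\gamma_H-3\sigma_b-\sigma_\tau,& m_2^2&=m_0^2+\gamma_H-3\sigma_t .\label{masses}
\end{align}

For $h_b=h_\tau=0$ the solution is known in closed form \cite{il,ers2}. Define $E=\exp\int_0^tG_t$, $F=\int_0^tE$ and
\[
\rho=\frac{6Y_tF}{E}=1-\frac1{1+6Y_t(0)F},\qquad K=\mu_0\Big(\frac{tE}F-1\Big),\qquad J=(K+\mu_0)P_t-K^2 .
\]
Differentiation confirms that $6\alpha_t=\rho(A_0-K)$ and
\begin{equation}\label{D}
D\equiv3\sigma_t=\frac\rho2\Big[3m_0^2+(1-\rho)(A_0-K)^2+J\Big].
\end{equation}
With $a_t=P_t-\rho K$ and $a_\lambda=P_\lambda-\rho K/2$ this gives
\begin{equation}\label{AB}
A_t=(1-\rho)A_0-a_t,\qquad B=\Big(1-\frac\rho2-r\Big)A_0-a_\lambda .
\end{equation}
At the scale $Q$ the top mass fixes $\rho=\rho_0(1+c^2)$, with $\rho_0=6y_t^2F/E$.

The couplings and coefficients are listed in tables 1 and 2. In units of the gluino mass they vary slowly with $Q$. All numerical constants below are taken from these tables and rounded outwards. In particular, with $d=P_t-2P_\lambda$,
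\begin{gather}
w\ge7.3,\qquad 0<a_t\le0.78,\qquad 0<a_t-a_\lambda\le0.755,\qquad 0.59\le d\le0.73,\nonumber\\
K\le0.67,\qquad 0<K-2P_\lambda\le0.21,\qquad 0.849\le J\le0.903,\label{num}\\
\gamma_H\le0.116,\qquad \gamma_T\le0.71,\qquad \gamma_Q+\gamma_T\le1.5 .\nonumber
\end{gather}

Consider regime (I). Here $m_1^2-m_2^2=D>0$, so $c<1$. With $\theta=\mu^2/(m_1^2+\mu^2)$, eqs.~(\ref{min}) give
\begin{equation}\label{om}
X=A_t-\theta B,\qquad \omega\equiv\frac1{\tan^2\beta-1}=\frac{\theta B^2}{D},\qquad
\max\Big(0,1-\frac{m_1^2}D\Big)\le\theta<1 .
\end{equation}
Thus $X$ lies between $A_t$ and $A_t-B=(r-\rho/2)A_0-(a_t-a_\lambda)$. We shall also use
\begin{equation}\label{aux}
\sin^22\beta\ge\frac{4\omega}{1+4\omega},\qquad
\ell\le0.75+m_0^2-\frac D2,\qquad D<\frac32(m_0^2+\gamma_T),
\end{equation}
the last of which states that $m_T^2>0$.

The singlet ties both $A_t$ and $m_0$ to $B$. From (\ref{r}) and (\ref{AB}),
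\begin{equation}\label{key}
A_t=2B-d-(1-2r)A_0,\qquad (B+a_\lambda)^2\ge2(1-\rho)(2-\rho)\,m_0^2 .
\end{equation}
The inequality holds because its two sides differ by $[1-\rho/2-(3-2\rho)r]^2A_0^2$. These relations have no counterpart in the MSSM. We distinguish three cases.

(a) Let $\tan\beta\le3$, so that $\rho\ge0.59$. From $m_T^2>0$ and $m_0^2\le A_0^2/9$ we have
\[
\frac{0.59}3(A_0-K)^2-\frac{A_0^2}9<\frac{0.55}{1-\rho}.
\]
Completing the square gives $|A_0-A_*|<2.65/\sqrt{1-\rho}$, where $0<A_*<1.55$. Hence $|A_t|<2.5$. Furthermore $|A_t-B|\le0.205|A_0|+0.755$.

If $\rho\le0.8$, then $|A_0|<7.5$, $|X|<2.5$ and $\ell\le7$. By (\ref{fb}),
\begin{equation}\label{casea}
\Phi<3.16-0.36\,w<0.54 .
\end{equation}
If $\rho>0.8$, then $c^2>0.3$ and $w\sin^22\beta>5.1$. The limit on $h_t(M_{GUT})$ implies $1-\rho>1/58$. So $|A_0|<22$, $|X|<5.3$, $\ell<55$ and $f<4.7$, and $\Phi$ is negative.

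In the two remaining cases $\tan\beta\ge3$, and therefore
\begin{equation}\label{rest}
\omega\le\tfrac18,\qquad 0.534\le\rho\le0.684,\qquad 0\le a_\lambda\le0.075,\qquad m_0\le1.1\,|B+a_\lambda| .
\end{equation}

(b) Let $\tan\beta\ge3$ and $A_0\le0$. Then $b\equiv-B\ge a_\lambda$ and $m_0\le1.1b$. Inserting $(A_0-K)^2\ge9m_0^2$ in (\ref{D}) gives $D\ge1.9\,m_1^2$, so $\theta\ge0.47$. Since $A_t<0$, eqs.~(\ref{om}) and (\ref{key}) imply
\[
|X|\le d+1.53\,b .
\]
Combining $0.47b^2\le D/8$ with (\ref{aux}) gives $b<0.75$, and then $\ell<1$.

The first relation in (\ref{key}) also yields $(1-\rho)(K-A_0)\le2b+K-2P_\lambda$. Hence
\begin{equation}
D\le\bar D\equiv0.36+0.91b+5.6b^2,\qquad 3m_1^2\le\bar D .
\end{equation}
If $D\ge3m_1^2$, then $\theta\ge\frac23$. If $1.9m_1^2\le D\le3m_1^2$, then $\theta/D\ge2/(9m_1^2)$. In either event $\omega\ge2b^2/(3\bar D)$. The first entry in (\ref{fb}), evaluated at the upper limit on $|X|$, is the larger one, so
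\begin{equation}\label{caseb}
\Phi\le2\ln(0.73+1.53b)+1.32-\frac{7.3\,b^2}{0.135+0.35b+3.1b^2}.
\end{equation}
The right side starts at 0.69, has a maximum of 0.78 near $b=0.045$, falls to about 0.39 near $b=0.4$, and returns to 0.66 at $b=0.75$. Thus $\Phi<0.8$.

(c) Let $\tan\beta\ge3$ and $A_0\ge0$, so that $A_0\ge3m_0$. Minimizing (\ref{D}) over $A_0$ and then over $m_0$, for $\rho$ in the range (\ref{rest}), one finds
\[
D-1.38\,m_1^2\ge\tfrac12\rho J-1.38\gamma_H-1.2(K/3)^2>0 .
\]
Hence $\theta\ge0.275$ and $\mu^2\ge0.38m_1^2$. By (\ref{aux}) we also have $m_1^2+\mu^2\le\frac98D\le1.69m_1^2+1.04$. Therefore
\[
B^2=c^2\Big(\mu^2+2m_1^2+\frac{m_1^4}{\mu^2}\Big)\le\frac{5.33\,m_1^2+1.04}9 .
\]
Since $m_1^2\le1.21(B+0.075)^2+0.116$, this gives $B<1.05$. It follows that $\ell\le0.75+0.31m_0^2<1.24$, and the second entry in (\ref{fb}) is below 0.61.

Now $A_t\ge-0.78$ and $A_t-B\ge-0.03(B+a_\lambda)-0.755$, so $X>-0.79$. By (\ref{key}), $X<0$ if $B\le0$, and $X\le1.725B-0.59$ if $B>0$. For $B\le0.75$ we conclude that $-0.79<X<0.71$, and so $\Phi\le f<0.85$. For $B>0.75$, eqs.~(\ref{om}) and (\ref{aux}) give $\omega>0.067$ and $w\sin^22\beta>1.54$. As $|X|<1.23$, in this case $\Phi<0.2$. This completes the derivation of (\ref{main}) in regime (I).

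Suppose in addition that the bino is lighter than the right-handed selectron, that is $m_0\ge m_*\equiv(M_1^2-\gamma_E)^{1/2}$, and that $Q\ge5$ TeV. Then $w\ge8.5$ and $m_*\ge0.15$, and (\ref{casea}) settles case (a). For $\tan\beta\ge3$ we now have $\rho\le0.647$, $a_\lambda\ge0.026$, $a_t-a_\lambda\le0.72$ and $d\le0.68$.

In case (b), eq.~(\ref{key}) gives $b\ge0.17$, and the same steps as before apply with $\bar D=0.32+0.64b+4.7b^2$. They give $\omega>0.034$ and
\begin{equation}
\Phi\le2\ln(0.68+1.53b)+1.32-\frac{8.5\,b^2}{0.12+0.24b+2.77b^2}.
\end{equation}
On $0.17\le b\le0.75$ the right side is largest at $b=0.17$, where it equals 0.18.

In case (c), eq.~(\ref{key}) gives
\[
B/m_0\ge\sqrt{2(1-\rho)(2-\rho)}-a_\lambda/m_*>0.75 .
\]
The middle expression is concave in $\rho$, so it suffices to check this at $\rho_0$ and $\frac{10}9\rho_0$. Also $m_1^2\le5.7m_0^2$. If $D\le3.6m_1^2$, then $\omega\ge0.199B^2/m_1^2>0.0196$. Otherwise $\theta>0.72$. Either $0.45\le A_0\le K$, or $0\le(1-\rho)(A_0-K)\le2B$, and in both events $D\le0.3+5.5B^2$. With $B>0.11$ this gives $\omega>0.023$.

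Thus $\tan\beta<7.3$ and $w\sin^22\beta>0.61$. For $B\le0.75$ we have $A_t>-0.61$, and $A_t-B\ge-0.72$ because now $r>\rho/2$. So $|X|\le0.72$, $f<0.67$ and $\Phi<0.06$. The range $B>0.75$ was treated above, and (\ref{bino}) follows.

We turn to regime (II). The condition on the singlino reads $4r^2A_0^2\le m_0^2+\gamma_E$. With (\ref{r}) it gives
\begin{equation}\label{sing}
9m_0^2\le A_0^2\le3\gamma_E .
\end{equation}
We compare the solution of (\ref{rge}) with the one for $h_b=h_\tau=0$. Let $Y^0(t)$ be the squared top coupling of the latter, with $Y^0(T)=Y_t(T)$. Its parameter $\rho$ at $Q$ is at most 0.617. Integrating $(E/Y_t)'=E(6+Y_b/Y_t)$ backwards from $T$ gives
\begin{equation}\label{Y}
Y^0\le Y_t\le kY^0,\qquad k=\frac{1-\rho}{1-7\rho/6},\qquad
\int_0^TY_a\le-\frac17\ln\Big(1-\frac{7\rho}6\Big)<0.182 .
\end{equation}
Both systems in (\ref{rge}) are of the type $q_a'=Y_ax_a$, $x_a=U_a-({\cal C}q)_a$, with sources $U_a$. Equivalently,
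\begin{equation}\label{int}
q_a(t)=\int_0^tdt'\;Y_a\,e^{-{\cal C}_{aa}\int_{t'}^tY_a}\Big(U_a-\sum_{a'\ne a}{\cal C}_{aa'}q_{a'}\Big).
\end{equation}
The kernel is positive. By (\ref{Y}) its integral is at most 0.111 for the top and the bottom, and at most 0.13 for the tau.

By linearity, $A_a$ equals $A_0$ times the $x_a$ for the sources $U_a=1$, minus the $x_a$ for the sources $U_a=P_a$. In both cases the sources are nonnegative and nondecreasing. Since $g_1\le g_2\le g_3$, they also satisfy $U_a\le U_t$ and $U_b-0.13U_\tau\ge0.87U_t$. As long as $x_t,x_b\ge0$, the functions $q_t,q_b$ are nondecreasing, and (\ref{int}) gives
\[
q_t\le0.111U_t,\qquad -0.39q_b\le q_\tau\le0.13U_\tau,\qquad q_b\le0.111(U_t+0.39q_b).
\]
Hence $q_b\le0.117U_t$, $x_b\ge0.05U_t$ and $x_t\ge0.2U_t$. Positivity therefore persists up to $T$, and the same estimates give $|x_a|\le U_t$.

It follows that $x_t'\le U_t'-6Y^0x_t$. At every scale, then, $|A_t|$ is at most its value in the solution (\ref{AB}) with $A_0$ replaced by $-|A_0|$. At $Q$ this means
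\begin{equation}\label{At}
|A_t|\le P_t-\rho_0K+(1-\rho_0)\sqrt{3\gamma_E}<0.905 .
\end{equation}

The sources of the $\sigma_a$ lie between zero and the nondecreasing function $N=3m_0^2+\Gamma_t+(|A_0|+P_t)^2$, which is at most 3.9. Taking suprema in (\ref{int}) and solving the three linear inequalities gives
\[
|\sigma_t|\le0.128N,\qquad|\sigma_b|\le0.146N,\qquad|\sigma_\tau|\le0.187N .
\]
Because $G_t$ increases with $t$, we have $\Gamma_t=\mu_0^2(t^2G_t)'\ge2\mu_0P_t$. With (\ref{sing}) this implies $N\le0.16+3\Gamma_t$. Since $\Gamma_b\ge0.95\Gamma_t$, the bracket in (\ref{int}) for $\sigma_b$ exceeds $-0.051$. Using (\ref{int}) once more we get
\begin{equation}\label{sig}
\sigma_b>-0.006,\qquad \sigma_\tau>-0.225,\qquad -0.07<\sigma_t<\tfrac13kD_-+0.001 ,
\end{equation}
where $D_-$ is (\ref{D}) at $A_0=-|A_0|$. For the last inequality we have replaced $Y_t$ by $kY^0$ in front of the exponential and by $Y^0$ inside it.

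The resulting lower limit on $m_T^2$ increases with $m_0^2$, because $k\rho<1$, and decreases with $|A_0|$. At $m_0=0$, $A_0^2=3\gamma_E$ it lies between 0.35 and 0.37 for the scales of table 2. Thus $m_T^2>0.34$. Next, (\ref{min}) with a positive pseudoscalar mass squared requires $m_1^2>m_2^2$. This means $\sigma_t-\sigma_b>\sigma_\tau/3>-0.075$. As $\gamma_Q-\gamma_T>0.075$, we have $m_Q^2>m_T^2$. Together with (\ref{masses}) and (\ref{sig}) this gives
\[
0.34<\ell<1,\qquad \mu^2=\frac{c^2m_1^2-m_2^2}{1-c^2}<0.49,\qquad |X|<\bar X\equiv0.905+0.7c .
\]

In this range (\ref{phi}) reads $f\le\ln\ell+\xi-\xi^2/12$. The right side increases with $|X|$, with slope at most $3/|X|$. At $|X|=\bar X$ the shape of $\varphi$ shows that it is largest at an endpoint of the range of $\ell$, and this endpoint is $\ell=0.34$. Its value there for $c=0$ is 0.847. Since $c\le0.05$,
\begin{equation}
\Phi<0.85+2.33\,c-29\,c^2<0.9 ,
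\end{equation}
which establishes (\ref{main}) in regime (II).

The consequences for the spectrum follow from the standard model running. Let $\lambda_H^{obs}(Q)$ be the quartic coupling that reproduces the measured Higgs mass, and let $\Lambda=\partial\lambda_H(Q)/\partial\ln M_H^2$. Over the few GeV of interest we may linearize,
\begin{equation}\label{MH}
M_H^2=(125.2\ {\rm GeV})^2\Big[1+\frac{\lambda_H(Q)-\lambda_H^{obs}(Q)}{\Lambda}\Big].
\end{equation}
Inserting (\ref{main}) and (\ref{bino}) into (\ref{match}) gives the following upper limits on $M_H$, in GeV:
\begin{equation}\label{res}
\begin{array}{l|cccc}
\mbox{gluino mass } M_3\ (\mbox{TeV})&2&5&10&20\\\hline
\mbox{regimes (I) and (II)}&119.7&123.7&126.1&128.1\\
\mbox{regime (I), bino LSP}&119.7&121.6&124.3&126.5
\end{array}
\end{equation}
If the observed boson is the lightest scalar, interpolation in $\ln M_3$ gives $M_3>7.7$ TeV, and $M_3>13$ TeV for a bino LSP in regime (I).

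These numbers refer to central inputs and to the approximations stated above. An error of 0.7 GeV on the top mass moves $M_H$ by about 0.5 GeV. We allow a further 1 GeV for the omitted threshold corrections and higher orders, which corresponds to a shift of about 0.35 in $\Phi$. This allowance is an estimate and is not part of the derivation. Requiring only $M_H\ge123.7$ GeV we obtain
\begin{equation}\label{glu}
M_3>5\ {\rm TeV},\qquad M_3>8.5\ {\rm TeV}\quad\mbox{(bino LSP, regime (I))}.
\end{equation}
The first limit corresponds to $\mu_0$ above about 2.5 TeV. It puts the squarks of the first two generations above 4 TeV, the wino above 2.1 TeV and the selectrons above 0.9 TeV.

On the line scanned in \cite{arbey}, a mean stop mass of 3 TeV corresponds to $M_3\simeq4$ TeV. There (\ref{res}) gives about 123 GeV, close to the value found in that paper, and the limit now holds for every $m_0$ and $A_0$ in the two regimes.

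According to \cite{det}, the singlino relic density is acceptable only for $\mu_0$ below about 2 TeV if $m_0=0$, and below about 3 TeV in general. Taking those results as they stand, (\ref{glu}) removes the solution with $m_0=0$. For central inputs we need $\mu_0>3.9$ TeV, which is beyond the whole range.

The light singlet-like scalar pointed out in \cite{ers} deserves a separate comment. Suppose it has a mass $m_s<125$ GeV and a coupling to the $Z$ boson reduced by a factor $C_s$. Then (\ref{res}) bounds the weighted mean
\begin{equation}
M_H^2=(1-C_s^2)(125.2\ {\rm GeV})^2+C_s^2m_s^2 .
\end{equation}
By (\ref{r}), the unmixed singlet scalar is at least as heavy as $m_0$ and as $|A_0|/3$. This situation therefore requires $m_0$ below about 125 GeV and $|A_0|$ below about 380 GeV, and it cannot occur with a bino LSP. Within regimes (I) and (II), a gluino between 2 and 5 TeV would imply such a lighter scalar, with a lower limit on $C_s^2$ given by (\ref{res}).

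Two parts of the parameter space are not covered by our derivation. One consists of singlet couplings large enough to affect the RGEs; the scan of \cite{ers} contained values up to 0.4. The other has $\tan\beta>20$ with either a singlino heavier than the selectron, or $h_b$ or $h_\tau$ above $h_t$. Solutions with a bino LSP at very large $\tan\beta$ were discussed in \cite{ap}.

To summarize, universality in the singlet sector links the stop mixing to $\tan\beta$ so tightly that, in the regimes considered, the gluino mass alone limits the mass of the lightest Higgs scalar. If this scalar is the observed one, the gluino limit of \cite{ers} rises from 160 GeV to 5 TeV, about twice the present direct limit. A more precise top mass and the higher order threshold corrections would reduce the error allowance that separates this value from the central one of 7.7 TeV.

\section*{Tables}

\noindent Table 1: Standard model couplings at $Q$. The inputs at $M_Z$ are $g_1=0.46123$, $g_2=0.65096$, $g_3=1.2123$, $y_t=0.967$ and $\lambda_H=0.2793$ \cite{ahs}. They correspond to a top mass of 172.4 GeV, a Higgs mass of 125.2 GeV and $\alpha_s(M_Z)=0.118$. The entries follow from the two-loop RGEs \cite{but} by low order quadrature. $\Lambda$ follows from the linearized RGE for $\lambda_H$, starting from 0.258 at the top mass \cite{but}. The values of $w$ are for $\lambda=0.1$.
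\[
\begin{array}{c|ccccccc}
Q\ ({\rm TeV})&g_1^2&g_2^2&g_3^2&y_t&\lambda_H^{obs}&\Lambda&w\\\hline
2&0.2204&0.4033&1.040&0.824&0.1755&0.30&7.37\\
5&0.2228&0.3975&0.957&0.793&0.1540&0.32&8.52\\
10&0.2246&0.3933&0.903&0.771&0.1396&0.33&9.45\\
20&0.2264&0.3892&0.854&0.752&0.1265&0.34&10.4
\end{array}
\]

\noindent Table 2: Coefficients of the one-loop solution at $t=T$, in units $M_3=Q=1$. They follow from the definitions in the text, with the couplings of table 1 matched at tree level.
\[
\begin{array}{c|cccc}
Q\ ({\rm TeV})&2&5&10&20\\\hline
T&0.367&0.352&0.341&0.330\\
F&1.050&0.926&0.846&0.774\\
\rho_0&0.615&0.582&0.558&0.535\\
\mu_0&0.466&0.497&0.520&0.542\\
P_t&1.189&1.137&1.097&1.058\\
P_\lambda&0.230&0.232&0.233&0.233\\
K&0.668&0.637&0.614&0.591\\
J&0.902&0.883&0.867&0.849\\
\gamma_Q&0.786&0.767&0.751&0.735\\
\gamma_T&0.710&0.685&0.665&0.645\\
\gamma_H&0.097&0.105&0.111&0.116\\
\gamma_E&0.0309&0.0345&0.0371&0.0397\\
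m_*&0.127&0.151&0.170&0.189
\end{array}
\]

\end{document}
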